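\documentclass{amsart}
\usepackage{amssymb,hyperref,enumitem}
\usepackage[margin=1.25in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{conventions}[theorem]{Conventions}
\newcommand{\D}{\mathcal{D}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}

\title[Non-alternating links and surfaces in $B^4$]{Many non-alternating links bound unique Seifert surfaces in the 4-ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kim, Miller and Yoo proved that same-genus Seifert surfaces for a non-split, alternating link become smoothly isotopic rel.\ boundary in the 4-ball. We extend their theorem to three further classes of links, one of which contains every knot whose genus is realized by Seifert's algorithm on an almost-alternating diagram. For surfaces of minimal genus, we extend it to all non-split homogeneous links, and in particular to all positive knots.
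\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This paper concerns links whose Seifert surfaces are determined by their genus once they are pushed into the 4-ball.

\begin{conventions}
We work in the smooth, oriented category. Seifert surfaces may be disconnected but have no closed components. We write $F\sim F'$ if $F$ and $F'$ are isotopic rel.\ boundary after their interiors are pushed into $B^4$. We call $F$ a \emph{stabilization} of $F'$ if $F\sim F'\#kT$ for some $k\ge0$, where $T\subset S^4$ is the unknotted torus.

An \emph{edge} of a diagram $\D$ runs from one crossing to the next. It is \emph{non-alternating} if its ends are both overpasses or both underpasses. The surface given by Seifert's algorithm is $S(\D)$. The \emph{Seifert graph} has a vertex for each Seifert circle and an edge for each crossing, and $\D$ is \emph{homogeneous} if the crossings in each block of this graph have a common sign \cite{cromwell}. Alternating diagrams and positive diagrams are homogeneous. A diagram is \emph{special} if every Seifert circle is innermost in $S^2$. If $\D$ is connected, special and alternating, then $S(\D)$ is a \emph{special alternating surface}. Finally, $\D$ is \emph{almost-alternating} if changing one crossing, the \emph{dealternator}, makes it alternating.
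\end{conventions}

\begin{theorem}\label{thm:main}
Any two same-genus Seifert surfaces for a link $L$ are smoothly isotopic rel.\ boundary in $B^4$, provided that one of the following holds.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $L$ has a connected homogeneous diagram with at most four non-alternating edges.
\item $L$ has a connected almost-alternating diagram in which no other crossing joins the same two Seifert circles as the dealternator.
\item $L$ bounds an iterated Murasugi sum of fiber surfaces and unknotted annuli with nonzero twisting.
\end{enumerate}
\end{theorem}

In minimal genus, no bound on the number of non-alternating edges is needed.

\begin{theorem}\label{thm:minimal}
Suppose $L$ bounds an iterated Murasugi sum of fiber surfaces and special alternating surfaces. Then any two minimal genus Seifert surfaces for $L$ are smoothly isotopic rel.\ boundary in $B^4$.
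\end{theorem}

\begin{corollary}\label{cor1}
A non-split homogeneous link, for instance a positive knot, has exactly one minimal genus Seifert surface up to isotopy rel.\ boundary in $B^4$.
\end{corollary}

\begin{corollary}\label{cor2}
Let $F_1,F_2$ be arbitrary Seifert surfaces for a link as in Theorem \ref{thm:main}, or minimal genus Seifert surfaces for a link as in Theorem \ref{thm:minimal}. Pushing them into opposite hemispheres of $S^4$ gives a smoothly unknotted closed surface.
\end{corollary}

The closest earlier result is that of Kim--Miller--Yoo \cite{kmy}, which is Theorem \ref{thm:main}(a) for diagrams with no non-alternating edges. We know of no previous extension of it. Case (a) also contains, for example, the non-alternating, non-fibered pretzel knots $P(p,q,-2k)$ with $p,q\ge3$ odd and $k\ge2$.

Kim, Miller and Yoo ask whether their theorem, and the unknotting statement that follows from it, hold for almost-alternating knots \cite[Questions 4.1]{kmy}. Case (b) answers both questions affirmatively whenever Seifert's algorithm on an almost-alternating diagram realizes the genus. Indeed, if (b) fails for $\D$, then two crossings cancel after a flype in one Murasugi summand of $S(\D)$, so $S(\D)$ is not of minimal genus \cite{gabai-sum}. We do not settle the remaining almost-alternating case.

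Some hypothesis on $L$ is necessary, by the examples of Hayden--Kim--Miller--Park--Sundberg \cite{hkmps}; see also \cite{afmw,feher}. The fourth dimension is necessary too. Kobayashi \cite{kobayashi} showed that a minimal genus Murasugi sum can be unique in $S^3$ only if one of its two summands is a fiber surface. Minimal genus surfaces in $S^3$ have been classified for special arborescent links, which fall under (c), by Sakuma \cite{sakuma}, and for prime special alternating links by Hirasawa--Sakuma and Banks \cite{hs,banks}.

There are two independent arguments. For (a) and (b) we cut surfaces along crossing bands and induct, as in \cite{gabai-alt,kmy}. For alternating diagrams such bands are supplied by \cite{ak,kindred}. In Section \ref{sec:bands} we recast Menasco's innermost curve argument \cite{menasco} in terms of a tree, and show that for our diagrams the absence of a band forces the Alexander polynomial to vanish. For (c) and Theorem \ref{thm:minimal}, we slice the link exterior into simple layers in Section \ref{sec:layers} and move a given surface into a single layer.

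\section{Tubes and Seifert forms}\label{sec:background}

Let $Y$ be a compact subsurface of the interior of a Seifert surface $F$. We may push $F\setminus Y$ slightly into $B^4$ and push $Y$ much deeper. This writes the pushed-in $F$ as a cobordism from $\partial F$ to $\partial Y$, depending only on $F\setminus Y$, followed by a pushed-in copy of $Y$ in a smaller ball. The following standard fact is immediate; compare \cite[Section 2.1]{hkmps}.

\begin{lemma}\label{lem:replace}
Suppose a Seifert surface $F'$ is obtained from $F$ by replacing $Y$ with a surface $Y'$ that has the same boundary. If $Y\sim Y'$, then $F\sim F'$. In particular, this holds if $Y$ is isotopic rel.\ boundary to $Y'$ in $S^3$, even by an isotopy passing through $F\setminus Y$.
\end{lemma}

To \emph{compress} $F$ will mean to surger it along a disk meeting $F$ only in its boundary, essential or not, and then to delete closed components. This never decreases $\chi(F)$.

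\begin{lemma}[Boyle \cite{boyle}; see {\cite[Lemma 3.1]{kmy}} and its proof]\label{lem:tube}
Let $S$ be a connected Seifert surface. Any oriented surface obtained by attaching a tube to $S$ in $B^4$ is isotopic rel.\ boundary to $S\#T$. Any connected Seifert surface that compresses to $S$ is a stabilization of $S$.
\end{lemma}

A \emph{sutured manifold} here is a compact submanifold of $S^3$ whose boundary is divided into a \emph{bottom}, a \emph{top}, and \emph{vertical} annuli running between them. Products $Z\times I$, with $Z$ a surface with boundary, are examples. So is the closed complement $M(S)$ of a thickened Seifert surface $S\times[-1,1]$. Its bottom is $R_+=S\times\{1\}$ and its top is $R_-=S\times\{-1\}$.

Let $S=S(\D)$ for a connected special diagram $\D$. The Seifert graph $\Gamma$ is a plane bipartite graph. Its vertex classes $P$ and $N$ consist of the Seifert disks whose positive sides face up and down, respectively. The faces of $\Gamma$ give \emph{face disks}, which cut $M(S)$ into an upper and a lower ball. Direct each edge $c$ from its end $n(c)\in N$ to its end $p(c)\in P$. At the middle of the band $c$, the positive side of $S$ points into one adjacent face, which we call $w(c)$. The sign of the crossing determines whether $w(c)$ is on the left or the right of $c$. If $\D$ is alternating then all signs agree, and after reflecting we may assume that $w(c)$ is always on the left.

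Call a connected Seifert surface \emph{nondegenerate} if its Seifert matrix has nonzero determinant. If $L$ bounds a nondegenerate surface $S$, then the one-variable Alexander polynomial $\Delta_L$ is nonzero and has breadth $b_1(S)$. Hence \emph{every Seifert surface $F$ for $L$ is connected and satisfies $\chi(F)\le\chi(S)$}. If equality holds, then $F$ is incompressible.

The next lemma is essentially known \cite{cromwell,stoimenow}. We include a proof for completeness.

\begin{lemma}\label{lem:nondeg}
The surfaces $S(\D)$ for $\D$ as in Theorem \ref{thm:main}\textup{(a)} or \textup{(b)} are nondegenerate. So are the Murasugi sums in Theorems \ref{thm:main}\textup{(c)} and \ref{thm:minimal}.
\end{lemma}

\begin{proof}
A Murasugi sum has a block triangular Seifert matrix whose diagonal blocks come from the summands. Fiber surfaces are nondegenerate, and the annuli in (c) are special alternating surfaces. For a connected diagram $\D$, the surface $S(\D)$ is an iterated Murasugi sum of surfaces of special diagrams, one for each block of the Seifert graph \cite{cromwell}. It therefore suffices to treat a special diagram in which $w(c)$ is on the left of every edge $c$, except possibly for one edge $d$ that is parallel to no other edge.

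Let $G$ be the dual graph of $\Gamma$, with each edge directed from the left face to the right face. It is connected, and each vertex has as many incoming as outgoing edges. Let $v$ be the head of $d$ in $G$, or any vertex if there is no $d$.

We claim that every vertex has a directed path to $v$ in $G-d$. Otherwise let $U$ be the set of vertices with no such path. Only $d$ can leave $U$, while the numbers of edges entering and leaving $U$ are equal and positive. So $d$ and one other edge form a cut of $G$. These edges are parallel in $\Gamma$, a contradiction.

A class in $H_1(S;\Q)$ is given by a function $\varphi$ on the faces, modulo constants. It runs over each edge with multiplicity $\varphi(\text{left})-\varphi(\text{right})$. Suppose its positive push-off is null-homologous in $M(S)$. Intersecting with the face disk $w\neq v$ gives
\[\sum_{w\to w'\text{ in }G-d}\bigl(\varphi(w)-\varphi(w')\bigr)=0.\]
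Thus the maximum and minimum of $\varphi$ both propagate along directed paths to $v$. So $\varphi$ is constant, and the Seifert form is nondegenerate.
\end{proof}

\section{Crossing bands}\label{sec:bands}

View a crossing $c$ as a braid generator $\sigma^{\pm1}$ on two coherently oriented strands. To \emph{smooth} $c$ is to delete this generator, and to \emph{double} $c$ is to replace it by $\sigma^{\pm2}$. Both operations are band surgeries. The \emph{smoothing band} is the band of $S(\D)$ at $c$. The \emph{doubling band} is the band that Seifert's algorithm attaches to $S(\D)$ at the new crossing. We regard bands up to isotopy, allowing their ends to slide along the link. Of the four edges at $c$, two are \emph{over-edges} and two are \emph{under-edges}.

\begin{proposition}\label{prop:band}
Let $\D$ be a connected diagram of $L$ with at least one crossing, no nugatory crossings, and at most four non-alternating edges. Suppose $\Delta_L\ne0$. After isotopies and compressions, any Seifert surface for $L$ contains either
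\begin{enumerate}[label=\textup{(\arabic*)}]
\item the smoothing band at some crossing, or
\item the doubling band at some crossing that has an alternating under-edge.
\end{enumerate}
\end{proposition}

\begin{proof}
Call an edge of $\D$ \emph{low} if both of its ends are underpasses. Exactly half of the non-alternating edges are low, so there are at most two low edges. Note also that no edge joins a crossing to itself.

\smallskip\noindent\emph{Step 1: the tree.}
Write $S^3=(S^2\times\mathbb R)\cup\{\pm\infty\}$ and let $E$ be the exterior of $L$. Cut $E$ along the curtain consisting of all points vertically below $L$. The result is a ball $B$.

For each crossing $c$, let $\tau_c\subset E$ be the vertical arc from the overstrand to the understrand. The meridians through the endpoints of these arcs divide $\partial E$ into annuli $A_e$, one for each edge $e$ of $\D$. The curtain cuts $A_e$ into a rectangle $\Phi_e\subset\partial B$. The rectangles of the two over-edges at $c$ share a side $\mu_c$, which is a cut-open meridian. For each under-edge $f$ at $c$, a copy $\tau_{c,f}\subset\partial B$ of $\tau_c$ runs from one end of $\mu_c$ to $\Phi_f$.

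Consider the surfaces in $E$ that are obtained from the given one by isotopies and compressions, and whose boundaries cross each meridian once transversely. Choose such a surface $F$, in general position, minimizing $\sum_c|F\cap\tau_c|$. Without increasing this sum, make each arc $\partial F\cap A_e$ wind monotonically, and then compress inside $B$ until $F\cap B$ consists of disks.

Let $\T$ be the tree dual to these disks, with its edges directed by the coorientation of $F$. The arcs of $F\cap\Phi_e$ are parallel and coherently cooriented, so they determine a directed path $\T_e$ in $\T$. A directed path in a tree is embedded. Hence distinct pieces of $\Phi_e\setminus F$ lie in distinct components of $B\setminus F$.

The arc $\mu_c$ determines a single edge $\varepsilon_c$ of $\T$, which belongs to $\T_e$ for both over-edges $e$ at $c$. The arc $\tau_{c,f}$ determines a path $t_{c,f}$ from an endpoint of $\varepsilon_c$ to $\T_f$. The two under-edges at $c$ use opposite endpoints of $\varepsilon_c$.

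\smallskip\noindent\emph{Step 2: consequences of minimality.}
Let $e$ be an over-edge and $f$ an under-edge at $c$. We claim the following.
\begin{enumerate}[label=(T\arabic*)]
\item The path $t_{c,f}$ is embedded.
\item Its first edge is not in $\T_e$, and its last edge is not in $\T_f$.
\item Suppose $t_{c,f}$ is constant at a vertex $x$, and some edge at $x$ lies in $\T_e\cap\T_f$. Then $F$ can be isotoped to contain the smoothing or doubling band at $c$. If that edge is $\varepsilon_c$, we obtain the smoothing band.
\end{enumerate}

Each component of $B$ cut along $F$ is a ball. If $t_{c,f}$ backtracks, one of these balls contains a disk bounded by an arc of $\tau_{c,f}$ and an arc of $F$. Pushing $F$ across this disk contradicts minimality. This proves (T1).

If (T2) fails, we find in the same way a triangle $\delta$ bounded by an end segment of $\tau_{c,f}$, an arc in $F$, and an arc in $\Phi_e$ or $\Phi_f$. The annuli $A_e$ and $A_f$ become disks when cut along $\partial F$. So we may \emph{straighten} the last arc within its annulus to part of a meridian, sliding its end along $\partial F$ and dragging $\delta$ with it. Pushing $F$ across $\delta$ now removes a point of $F\cap\tau_c$ and keeps $\partial F$ transverse to the meridians. This contradiction proves (T2).

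In (T3), we obtain a rectangle $\delta\subset B$ bounded by $\tau_{c,f}$ and by arcs in $\Phi_e$, $F$ and $\Phi_f$. Straighten both arcs on $\partial E$, and push $F$ across $\delta$ until it contains $\tau_c$. A neighborhood of $\tau_c$ in $F$, extended to $L$, is a band $\beta$ perpendicular to $\delta$.

To find the twisting of $\beta$, measure horizontal directions so that $e$ leaves $c$ at $0^\circ$ and $f$ leaves at $90^\circ$. Before straightening, $\delta$ leaves $\tau_c$ in directions within $[0^\circ,180^\circ]$. At the lower end, straightening turns this direction within that interval to $0^\circ$ or $180^\circ$. At the upper end, it turns it within $[-90^\circ,90^\circ]$ to $\pm90^\circ$. So $\beta$ turns through $\pm90^\circ$ or $\pm270^\circ$ along $\tau_c$. If the common edge is $\varepsilon_c$, we may take the upper arc in $\mu_c$ from the start, and then the angle is $\pm90^\circ$.

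Slide $\tau_c$ along $L$ to a horizontal arc between the two outgoing strands. Then $\beta$ becomes a band with some number $j$ of half-twists, and $j$ is odd because surgery on $\beta$ respects orientations. The angles $\pm90^\circ$ describe the two checkerboard bands at $c$. These are the flat band $j=0$ and the smoothing band, which we label $j=-1$. The angles $\pm270^\circ$ therefore correspond to $j=-2$ and $j=1$, and the latter is the doubling band. This proves (T3).

\smallskip\noindent\emph{Step 3: the edges $\varepsilon_c$ lie on a line.}
Assume from now on that no isotopy of $F$ produces (1) or (2). Let $x$ be the initial vertex of $t_{c,f}$. By (T1) and (T2), $t_{c,f}$ is the shortest path from $x$ to $\T_f$, and it does not cross $\varepsilon_c$. If $\T_f$ contained $\varepsilon_c$, this path would be constant and (T3) would give (1). Thus $\T_f$ lies entirely on the side of $\varepsilon_c$ containing $x$.

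If $f$ is not low, then it is an over-edge at another crossing $c'$, and $\varepsilon_{c'}\subset\T_f$. One side of $\varepsilon_{c'}$ is then strictly contained in the given side of $\varepsilon_c$, and we repeat the argument there. Since $\T$ is finite, each side of each $\varepsilon_c$ contains $\T_f$ for some low edge $f$. (If $\D$ is alternating, this is already a contradiction.) So there are exactly two low edges $f_0,f_1$, and every $\varepsilon_c$ lies on the shortest path $\ell$ from $\T_{f_0}$ to $\T_{f_1}$.

Consider the part of $\ell$ beyond $x$. If $f$ is low, it is exactly $t_{c,f}$. If $f$ is alternating, it begins with $t_{c,f}$ and then runs within $\T_f$ up to and through $\varepsilon_{c'}$. Suppose that its first edge lies in $\T_e$ for an over-edge $e$ at $c$. By (T2), $t_{c,f}$ is constant, so $f$ is alternating and this edge also lies in $\T_f$. Then (T3) gives (1) or (2), contrary to assumption. We conclude that
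\begin{equation}\label{eq:line}
\T_e\cap\ell=\varepsilon_c\quad\text{whenever $e$ is an over-edge at $c$.}
\end{equation}
In particular, if $f$ is alternating, then $t_{c,f}$ ends at the nearer endpoint of $\varepsilon_{c'}$.

\smallskip\noindent\emph{Step 4: the Alexander polynomial vanishes.}
Number the edges of $\ell$ consecutively by $1,\dots,m$. Let $s_i=\pm1$ record whether the $i$th edge is directed along $\ell$. Give $f_0$ position $0$, give $f_1$ position $m+1$, and give an over-edge at $c$ the number of $\varepsilon_c$ as its position. By \eqref{eq:line}, this assigns a well-defined position to every Wirtinger arc.

Suppose the overstrand at $c$ has position $p$, and let $r=|F\cap\tau_c|$. By Step 3, the under-edges have positions $p-r-1$ and $p+r+1$. The two copies of $\tau_c$ meet $F$ with the same signs but run in opposite directions along $\ell$. Hence
\begin{equation}\label{eq:signs}
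s_{p+k}=-s_{p-k}\qquad(1\le k\le r).
\end{equation}

In the free group on $a,b$, let $g_i=a$ for even $i$ and $g_i=b$ for odd $i$. For $0\le i\le m+1$, set
\[W_i=g_1^{s_1}\cdots g_{i-1}^{s_{i-1}},\qquad \xi_i=W_ig_iW_i^{-1},\]
where $W_0=W_1=1$. By \eqref{eq:signs}, $W_{p+r+1}=\xi_p^{s_p}W_{p-r}$. We also have $\xi_{p-r-1}=W_{p-r}\,g_{p-r-1}W_{p-r}^{-1}$ and $g_{p-r-1}=g_{p+r+1}$. Therefore
\[\xi_{p+r+1}=\xi_p^{s_p}\,\xi_{p-r-1}\,\xi_p^{-s_p}.\]
This is the Wirtinger relation at $c$, because $\mu_c$, traversed in the direction of $\ell$, links $L$ with sign $s_p$. So sending the meridian of each arc in position $i$ to $\xi_i$ defines a homomorphism from $\pi_1(E)$.

Its image $H$ contains $\xi_0=a$ and some $\xi_p$ with $p\ge1$. These do not commute, so $H$ is free of rank at least two. The exponent sum $H\to\Z$ pulls back to linking number with $L$. Thus the Alexander module of $L$ surjects onto the abelianization of $\ker(H\to\Z)$, which has positive rank over $\Z[t^{\pm1}]$. Hence $\Delta_L=0$, a contradiction.
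\end{proof}

\section{Layers of a Murasugi sum}\label{sec:layers}

A \emph{product disk} in a sutured manifold is a properly embedded disk that meets the vertical boundary in two spanning arcs. A \emph{product annulus} is an incompressible annulus running from the bottom to the top.

We use a theorem of Waldhausen \cite[Proposition 3.1]{waldhausen}: a connected incompressible surface in $Z\times I$ with nonempty boundary in $Z\times\{0\}$ is parallel into $Z\times\{0\}$. It follows that an incompressible surface with boundary $\partial Z\times\{\frac12\}$ and no closed components is isotopic to a level surface.

\begin{definition}
An \emph{atom} is a special alternating surface whose Seifert graph has no multiple edges and has every face bounded by an induced (that is, chordless) cycle.
\end{definition}

An unknotted annulus with nonzero twisting is either an atom or a Hopf band, and a Hopf band is a fiber surface.

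\begin{lemma}\label{lem:atoms}
Every special alternating surface is an iterated Murasugi sum of atoms and fiber surfaces.
\end{lemma}

\begin{proof}
Induct on the number of edges of $\Gamma$. With at most one edge, the surface is a disk. A cut vertex expresses the surface as a boundary connected sum. Otherwise, every face is bounded by a cycle.

Suppose an edge $c$ joins two vertices of a face without lying on that face. Then $c$ and an arc in the face form a circle. This divides $\Gamma$ into two smaller graphs, each containing $c$. Because the band at $c$ is half-twisted, the vertical sphere over the circle meets the surface in a cross, whose four quadrants lie alternately on the two sides of the sphere. Flattening a neighborhood of the cross into the sphere exhibits the surface as a plumbing of the surfaces of the two smaller graphs.

If there is no such edge, then the surface is an atom, or else $\Gamma$ is a $2$-cycle and the surface is a Hopf band.
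\end{proof}

Part (i) of the next lemma is essentially contained in \cite{hs,banks}; we give a direct proof by counting dimensions. Part (ii) uses an idea from Lackenby's analysis of normal squares \cite{lackenby}.

\begin{lemma}\label{lem:rigid}
Let $S$ be an atom.
\begin{enumerate}[label=\textup{(\roman*)}]
\item A Seifert surface $F\subset M(S)$ for $\partial S$ with $\chi(F)=\chi(S)$ is parallel to $R_+$ or $R_-$.
\item Every product annulus in $M(S)$ is parallel to a vertical annulus.
\end{enumerate}
\end{lemma}

\begin{proof}
Orient the boundary of each face $w$ so that $w$ is on its left. Its edges alternate between \emph{positive} edges, which have $w(c)=w$ and run from $N$ to $P$, and \emph{negative} edges, which run from $P$ to $N$. They correspond to the sides of the face disk on $R_+$ and $R_-$, respectively. The boundary of each of the two balls contains one region of $R_+\cup R_-$ for each vertex of $\Gamma$. A side of a face disk abuts the region of its head in the upper ball, and the region of its tail in the lower ball.

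(i) The surface $F$ is incompressible by Lemma \ref{lem:nondeg}. So we may isotope it to meet the face disks in arcs and the two balls in disks. Let $V$ be the region between $R_+$ and $F$. The components of $V\cap w$ partition the positive edges of $w$ into noncrossing \emph{classes}, and these partitions determine $F$ up to isotopy. Call a face \emph{split} if all its classes are singletons, and \emph{whole} if it has only one class. If all faces are split, then $F$ is parallel to $R_+$. If all are whole, then $F$ is parallel to $R_-$.

Let $K$ be the edge set of $\Gamma$, and let $C$ be the set of all classes. Let $G_P$ be the graph on $P\sqcup C$ in which each $c\in K$ joins $p(c)$ to the class of $c$. Define $G_N$ similarly. The region $V$ meets the boundaries of the upper and lower balls in neighborhoods of $G_P$ and $G_N$, respectively. If these graphs have $k_P$ and $k_N$ components, then $V$ consists of $k_P+k_N$ balls glued along $|C|$ disks. Since $\chi(V)=\frac12\chi(\partial V)=\chi(S)$, we have $k_P+k_N-|C|=|P|+|N|-|K|$. Therefore
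\begin{equation}\label{eq:dim}
\dim H_1(G_P;\Q)=|K|-|P|-|C|+k_P=|N|-k_N.
\end{equation}

Let $c^+$ be the next member of the class of $c$ around $w(c)$. Define $\zeta\colon\Q^N\to\Q^K$ by
\[\zeta(\psi)(c)=\psi(n(c))-\psi(n(c^+)).\]
Its kernel consists of the functions that are constant on each component of $G_N$, so its rank is $|N|-k_N$. The plane graph $G_P$ is disjoint from $N$, and the regions on the two sides of its edge $c$ contain $n(c)$ and $n(c^+)$. Every cycle in a plane graph is the boundary of a combination of regions. Hence $H_1(G_P;\Q)\subset\operatorname{im}\zeta$, and equality holds by \eqref{eq:dim}.

In particular, $\zeta$ sends the indicator function of each $n\in N$ to a cycle of $G_P$. Evaluating the boundary of this cycle at each $p\in P$ shows that the pairs $(p(c),n(c^+))$, for $c\in K$, are exactly the edges of $\Gamma$, each occurring once.

Faces have no chords, so $c^+$ is either $c$ or the very next positive edge of $w(c)$. Thus each face is split or whole. The pairs coming from a split face are its positive edges, and those coming from a whole face are its negative edges. Since each edge occurs exactly once, adjacent faces have the same type. This proves (i).

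(ii) If $\Gamma$ is a cycle, then $M(S)$ is a solid torus. Every incompressible annulus in it is boundary parallel, and the claim follows. So suppose $\Gamma$ is not a cycle, and let $A$ be a product annulus. Isotope $\partial A$ to meet the face disks minimally, and remove circles of intersection.

Each vertex region meets each face disk in at most one side. By minimality, no arc of intersection can cut a disk off $A$. So $A$ is a cycle of squares, lying alternately in the upper and lower balls. The boundary of each square passes through a vertex of $P$, a vertex of $N$, and two distinct faces containing both vertices.

Suppose an arc of $A$ joins adjacent edges of a face. Then the two vertices of either neighboring square are the ends of an edge $c$. Since faces have no chords, the two faces of this square are those adjacent to $c$. The square therefore encircles the strip of vertical boundary separating its two vertex regions, and its other arc also joins adjacent edges. Continuing around $A$, we see that $A$ is parallel to a vertical annulus.

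Otherwise, every arc joins disjoint edges $c,c'$ of a face $w$. The heads of $c,c'$ lie on the other face $w'$ of the upper square, and their tails lie on the other face $w''$ of the lower square. These heads and tails are interleaved around $w$, so planarity forces $w'=w''$. This face contains both ends of $c$, hence $c$ itself, and likewise $c'$. It follows that $A$ meets only the faces $w$ and $w'$, and that $A\cap R_+$ follows a closed path without backtracking in $\partial w\cap\partial w'$. Then $\partial w=\partial w'=\Gamma$, a contradiction.
\end{proof}

A \emph{cap} in a sutured manifold is a connected, properly embedded surface with nonempty boundary contained in the bottom.

\begin{lemma}\label{lem:cap}
Let $M$ be a product, or let $M=M(S)$ for an atom $S$. An incompressible cap $Y\subset M$ cuts off a submanifold $Q$ such that $Y':=Q\cap\partial M$ lies in the bottom. Moreover, $Y$ is isotopic rel.\ boundary to $Y'$ in $S^3$ in each of the following cases: $M$ is a product, $Y$ is a disk, $S$ is an annulus, or $\chi(Y)\ge\chi(Y')$.
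\end{lemma}

\begin{proof}
The product case is Waldhausen's theorem, so let $M=M(S)$. By nondegeneracy, $H_1(R_+)\to H_1(M)$ is injective. Since $H_2(M)=0$, we get $H_2(M,R_+)=0$, and so $Y$ separates. Let $Q$ be the side that does not contain $R_-$.

If $Y$ is a disk, then $Q$ is a ball and $Y'$ is a disk, and we are done. Otherwise the curves of $\partial Y$ are essential in $R_+$. If $S$ is an annulus, then $M$ is a solid torus and both $Y$ and $Y'$ are annuli. So we may assume $\chi(Y)\ge\chi(Y')$. Then $Y\cup(R_+\setminus Y')$, pushed into $M$, is a Seifert surface for $\partial S$ of maximal Euler characteristic. By Lemma \ref{lem:rigid}(i), it is parallel to $R_+$ or $R_-$.

In the first case, $Y$ lies in a collar of $R_+$ and Waldhausen's theorem applies. In the second case, the closure of $M\setminus Q$ is a product with bottom $Y\cup(R_+\setminus Y')$. Then $Q^*=Q\cup(Y\times I)$ is a component of $M$ cut along the product annuli $\partial Y\times I$. By Lemma \ref{lem:rigid}(ii), $Q^*$ is a product or is isotopic to $M(S)$. Hence either $Q^*$ or its complement in $S^3$ is a product. We isotope $Y$ across $Y\times I$, and then across this product to $Y'$.
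\end{proof}

\begin{definition}
A \emph{layer} is a sutured manifold that is cut by disjoint product disks into \emph{pieces}, each of which is a product, except that one may be ambiently isotopic to $M(S_0)$ for an atom $S_0$.
\end{definition}

The next construction is the usual sutured picture of a Murasugi sum \cite{gabai-sum,kobayashi,sakuma}.

\begin{lemma}\label{lem:layers}
Let $S$ be an iterated Murasugi sum of atoms and fiber surfaces. Then disjoint Seifert surfaces homeomorphic to $S$ cut $M(S)$ into a stack of layers. The atoms appearing in these layers are summands of $S$.
\end{lemma}

\begin{proof}
For a single summand, $M(S)$ is a layer. Suppose $S$ is the sum of $S_1$ and $S_2$ along a polygon $\Pi$. Here $S_i$ lies in a ball $B_i$, and $\Pi$ lies in the common boundary sphere with its positive side facing $B_1$. Let $\Pi'$ be the complementary disk in this sphere, and let $Z_i$ be the closure of $S_i\setminus\Pi$.

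Push $Z_1\cup\Pi'\cup Z_2$ off $S$, to the negative side along $Z_1$ and to the positive side along $Z_2$. It cuts $M(S)$ into two parts. The lower part is $B_1$ cut along $Z_1$, together with a collar $Z_2\times I$. Since $B_2$ and a thickening of $Z_1$ form a thickening of $S_1$, this part is an isotopic copy of $M(S_1)$ with $Z_2\times I$ attached along vertical squares. Likewise, the upper part is $M(S_2)$ with $Z_1\times I$ attached.

By induction, each $M(S_i)$ is cut into layers. Slide their product disks off the attaching squares, and extend the cutting surfaces by level surfaces in the attached products. The resulting regions are layers.
\end{proof}

We now shrink a lift of a Seifert surface in the infinite cyclic cover, in the manner of Kakimizu \cite{kakimizu}. The argument was also suggested by the theorem of Agol--Zhang \cite{az} that guts do not depend on the choice of a maximal system of taut surfaces, although we do not use that theorem.

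\begin{proposition}\label{prop:layers}
Let $S$ be an iterated Murasugi sum of atoms and fiber surfaces, and let $F$ be a Seifert surface for $L=\partial S$. If $\chi(F)=\chi(S)$, or if all the atoms are annuli, then $F$ is a stabilization of $S$.
\end{proposition}

\begin{proof}
All Seifert surfaces for $L$ are connected by Lemma \ref{lem:nondeg}. By Lemma \ref{lem:tube} we may therefore compress $F$ freely, and doing so preserves the hypothesis.

Cut the exterior $E$ into the layers of Lemma \ref{lem:layers} and the product layer $S\times I$. Call the cutting surfaces \emph{walls}. Up to isotopy, the top wall of a layer is obtained from its bottom wall by replacing the bottom of the piece $M(S_0)$, if there is one, by the rest of $\partial M(S_0)$. These two subsurfaces are isotopic through $S_0\times I$. By Lemma \ref{lem:replace}, every wall is isotopic rel.\ boundary to $S$ in $B^4$.

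The layers lift to a sequence $(\widetilde V_j)_{j\in\Z}$ in the infinite cyclic cover of $E$. Make $F$ transverse to the walls and choose a lift $\widetilde F$. After rotating $F$ about the components of $L$, we may assume $\partial\widetilde F\subset\widetilde V_0$. Then $\widetilde F$ meets exactly the layers with $j_-\le j\le j_+$, for some $j_-\le0\le j_+$. We induct on $j_+-j_-$.

Suppose $j_+>0$, and let $V\subset E$ be the image of $\widetilde V_{j_+}$. (The case $j_-<0$ is the same with top and bottom exchanged.) Compress $F$ to remove its circles of intersection with the product disks of $V$. Next remove all arcs of intersection that have both ends on the bottom, outermost first, by pushing them through the bottom of $V$. Finally, compress $F$ inside the pieces of $V$ until it is incompressible in each piece. Every component of $F\cap V$ that is a cap now lies in a single piece.

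Choose such a cap $Y$ whose region $Q$ from Lemma \ref{lem:cap} is innermost. Any other component of $F\cap V$ inside $Q$ would also be a cap, so $Q\cap F=Y$. Hence $F'=(F\setminus Y)\cup Y'$ is an embedded, oriented surface bounded by $L$.

We check that one of the cases of Lemma \ref{lem:cap} applies. We may assume that $\chi(F)=\chi(S)$ and that $Y$ is not a disk. The curves of $\partial Y$ are then essential in a wall, and hence in $E$, since walls are incompressible. Any closed component of $F'$ contains one of these curves, so it is not a sphere. Thus $\chi(F')\le\chi(S)=\chi(F)$, which gives $\chi(Y')\le\chi(Y)$ as required.

By Lemmas \ref{lem:cap} and \ref{lem:replace}, $F'$ is a Seifert surface and $F'\sim F$. Replace $F$ by $F'$, and push $Y'$ slightly below $V$. Repeat until $V$ contains no caps.

None of these operations moves $\widetilde F$ into a new layer, because part of it is pushed through a lifted wall only when it already crosses that wall. Every component of $\widetilde F\cap\widetilde V_{j_+}$ would project to a cap, so this intersection is now empty. We have reduced $j_+-j_-$.

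It remains to treat the case in which $F$ lies in one layer. After isotopies and compressions, it meets each product disk in a single arc and is incompressible in each piece. In the product pieces it is a level surface. In a piece $M(S_0)$ it has Euler characteristic $\chi(S_0)$: this follows by subtraction if $\chi(F)=\chi(S)$, and from incompressibility in a solid torus if $S_0$ is an annulus. By Lemma \ref{lem:rigid}(i), $F$ is parallel to a wall, so $F\sim S$.
\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:minimal}}

Call a diagram \emph{admissible} if it is as in Theorem \ref{thm:main}(a) or (b). In either case it has at most four non-alternating edges.

\begin{lemma}\label{lem:closed}
A link with an admissible diagram has an admissible diagram $\D$ without nugatory crossings. Smoothing any crossing of such a $\D$ gives an admissible diagram. So does doubling any crossing that has an alternating under-edge.
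\end{lemma}

\begin{proof}
A nugatory dealternator can be changed without changing the link, which gives an alternating diagram. Remove any other nugatory crossing by turning over one side of it. This contracts a bridge of the signed Seifert graph, does not increase the number of non-alternating edges, and keeps an almost-alternating diagram almost-alternating. So it preserves admissibility.

Smoothing a crossing that is not nugatory keeps the diagram connected and deletes an edge of the Seifert graph. It joins each over-edge to an under-edge, so the number of non-alternating edges does not increase. In case (b), the result is alternating if the dealternator is smoothed, and satisfies (b) otherwise.

Doubling adds a parallel edge of the same sign to the Seifert graph, and it adds only alternating edges to the diagram. In case (b), all four edges at the dealternator are non-alternating, so the doubled crossing is not the dealternator. Hence (a) or (b) is preserved.
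\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
In case (c), Proposition \ref{prop:layers} shows that every Seifert surface is a stabilization of the given Murasugi sum. It is therefore determined in $B^4$ by its genus.

For (a) and (b), we prove the following statement by downward induction on $n$: if $L$ has an admissible diagram, then any two Seifert surfaces for $L$ with the same Euler characteristic $\chi\ge n$ are isotopic rel.\ boundary in $B^4$. By Lemma \ref{lem:nondeg}, all these surfaces are connected, and $S(\D)$ has maximal Euler characteristic for any admissible diagram $\D$ of $L$. So the statement is vacuous for $n\ge2$. It is also equivalent to saying that every Seifert surface with $\chi\ge n$ is a stabilization of $S(\D)$.

Let $F$ be a Seifert surface with $\chi(F)\ge n$. By Lemma \ref{lem:closed}, we may choose $\D$ without nugatory crossings. If $\D$ has no crossings, then $F$ compresses to a disk and Lemma \ref{lem:tube} applies. Otherwise, by Lemma \ref{lem:tube} and Proposition \ref{prop:band}, we may assume that $F$ contains a band $\beta$ of type (1) or (2).

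Removing $\beta$ gives a Seifert surface $F_1$ for the link of a diagram $\D_1$, which is admissible by Lemma \ref{lem:closed}. Since $\chi(F_1)\ge n+1$, induction gives $F_1\sim S(\D_1)\#kT$ for some $k\ge0$. Let $C_\beta$ be the saddle cobordism along $\beta$. Then
\[F\sim C_\beta\cup F_1\sim\bigl(C_\beta\cup S(\D_1)\bigr)\#kT.\]

If $\beta$ is a smoothing band, then $C_\beta\cup S(\D_1)\sim S(\D)$. If $\beta$ is a doubling band, then the pushed-in $S(\D_1)$ consists of the reverse of $C_\beta$ followed by $S(\D)$. A saddle followed by its reverse is a product cobordism with one tube attached. So in this case $C_\beta\cup S(\D_1)\sim S(\D)\#T$ by Lemma \ref{lem:tube}. Either way $F$ is a stabilization of $S(\D)$, which completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:minimal}]
By Lemma \ref{lem:atoms}, the given sum $S$ is an iterated Murasugi sum of atoms and fiber surfaces. By Lemma \ref{lem:nondeg}, any minimal genus Seifert surface $F$ has $\chi(F)=\chi(S)$. Proposition \ref{prop:layers} then gives $F\sim S$.
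\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1}]
A homogeneous diagram $\D$ of a non-split link is connected. Hence $S(\D)$ is an iterated Murasugi sum of special alternating surfaces \cite{cromwell}, and Theorem \ref{thm:minimal} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2}]
We argue as in \cite{kmy}. Both $F_1$ and $F_2$ are stabilizations of one minimal genus surface $S$. Their union is therefore isotopic to the connected sum of $\partial(S\times I)$ with unknotted tori, and so it bounds a smoothly embedded handlebody.
\end{proof}

\section{Future open questions}

Our two methods leave a gap between them.

\begin{question}
Is every Seifert surface for a non-split homogeneous link a stabilization of the minimal genus one?
\end{question}

With more than two low edges, the edges $\varepsilon_c$ in Section \ref{sec:bands} need not lie on a line. In Section \ref{sec:layers}, one would have to understand caps with $\chi(Y)<\chi(Y')$.

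\begin{question}
Does Theorem \ref{thm:main} hold for every almost-alternating knot?
\end{question}

This is what remains of \cite[Questions 4.1(a)]{kmy}. Proposition \ref{prop:band} still finds a band for such a knot. However, $S(\D)$ no longer has minimal genus, and the induction may reach links whose Alexander polynomial vanishes.

\begin{thebibliography}{HKMPS25}

\bibitem[AK13]{ak} C. Adams and T. Kindred, \emph{A classification of spanning surfaces for alternating links}, Algebr. Geom. Topol. 13 (2013).

\bibitem[AZ22]{az} I. Agol and Y. Zhang, \emph{Guts in sutured decompositions and the Thurston norm}, arXiv:2203.12095.

\bibitem[AFMW23]{afmw} M. Aka, P. Feller, A. B. Miller and A. Wieser, \emph{Seifert surfaces in the four-ball and composition of binary quadratic forms}, preprint (2023).

\bibitem[Ban22]{banks} J. E. Banks, \emph{Minimal genus Seifert surfaces for alternating links}, New York J. Math. 28 (2022).

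\bibitem[Boy88]{boyle} J. Boyle, \emph{Classifying 1-handles attached to knotted surfaces}, Trans. Amer. Math. Soc. 306 (1988).

\bibitem[Cro89]{cromwell} P. R. Cromwell, \emph{Homogeneous links}, J. London Math. Soc. (2) 39 (1989).

\bibitem[Feh23]{feher} Z. Feh\'er, \emph{Non-isotopic Seifert surfaces in the 4-ball}, arXiv:2304.12113.

\bibitem[Gab83]{gabai-sum} D. Gabai, \emph{The Murasugi sum is a natural geometric operation}, I and II, Contemp. Math. 20 (1983) and 44 (1985).

\bibitem[Gab86]{gabai-alt} D. Gabai, \emph{Genera of the alternating links}, Duke Math. J. 53 (1986).

\bibitem[HKMPS25]{hkmps} K. Hayden, S. Kim, M. Miller, J. Park and I. Sundberg, \emph{Seifert surfaces in the 4-ball}, J. Eur. Math. Soc. (2025), doi:10.4171/JEMS/1703.

\bibitem[HS97]{hs} M. Hirasawa and M. Sakuma, \emph{Minimal genus Seifert surfaces for alternating links}, KNOTS '96 (Tokyo), World Scientific, 1997.

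\bibitem[Kak92]{kakimizu} O. Kakimizu, \emph{Finding disjoint incompressible spanning surfaces for a link}, Hiroshima Math. J. 22 (1992).

\bibitem[KMY24]{kmy} S. Kim, M. Miller and J. Yoo, \emph{Non-split, alternating links bound unique Seifert surfaces in the 4-ball}, arXiv:2406.11718.

\bibitem[Kin18]{kindred} T. Kindred, \emph{Alternating links have representativity 2}, Algebr. Geom. Topol. 18 (2018).

\bibitem[Kob89]{kobayashi} T. Kobayashi, \emph{Uniqueness of minimal genus Seifert surfaces for links}, Topology Appl. 33 (1989).

\bibitem[Lac04]{lackenby} M. Lackenby, \emph{The volume of hyperbolic alternating link complements}, Proc. London Math. Soc. 88 (2004).

\bibitem[Men84]{menasco} W. Menasco, \emph{Closed incompressible surfaces in alternating knot and link complements}, Topology 23 (1984).

\bibitem[Sak94]{sakuma} M. Sakuma, \emph{Minimal genus Seifert surfaces for special arborescent links}, Osaka J. Math. 31 (1994).

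\bibitem[Sto05]{stoimenow} A. Stoimenow, \emph{On polynomials and surfaces of variously positive links}, J. Eur. Math. Soc. 7 (2005).

\bibitem[Wal68]{waldhausen} F. Waldhausen, \emph{On irreducible 3-manifolds which are sufficiently large}, Ann. of Math. 87 (1968).

\end{thebibliography}

\end{document}
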